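\documentclass[a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the variance bounds for intrinsic volumes
of random polytopes in smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K_n$ be the convex hull of $n$ independent uniform points in a convex body
$K\subset\R^d$ with $C^2_+$ boundary. B\'ar\'any, Fodor and V\'{\i}gh showed that the
variance of each intrinsic volume $V_s(K_n)$, $1\le s\le d$, is of order
$n^{-(d+3)/(d+1)}$. A short and elementary proof of this theorem is given. Each of the two
bounds is reduced to a deterministic inequality for the gain in $V_s$ when one point is
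added to a polytope. No prescribed point configurations, floating bodies, economic cap
coverings or angle estimates on the Grassmannian are needed. The probabilistic tools are
Hoeffding's projection and the Efron--Stein inequality.
\end{abstract}

\section{Notation}

Fix $d\ge2$ and $s\in\{1,\ldots,d\}$. The origin, scalar product and norm of $\R^d$ are
$o$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We write $B^d$ for the unit ball,
$S^{d-1}$ for the unit sphere, $\lambda_j$ for $j$-dimensional volume, and $\kappa_j$ for
the volume of the $j$-dimensional unit ball. The letters $u$ and $v$ are reserved for unit
vectors. Square brackets around points and sets denote their convex hull.

Let $P\subset\R^d$ be nonempty, compact and convex. Its support function is
$h_P(u)=\max_{x\in P}\langle x,u\rangle$, and $P|L$ is its orthogonal projection to the
linear subspace $L$. The \emph{intrinsic volumes} of $P$ are given by either of the
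formulas of Steiner and Kubota (see \cite{Sch14}),
\begin{align}
\lambda_d(P+\rho B^d)&=\sum_{j=0}^d\rho^{d-j}\kappa_{d-j}V_j(P),\qquad \rho\ge0,
\label{steiner}\\
V_s(P)&=c(d,s)\int_{G(d,s)}\lambda_s(P|L)\,\nu_s(dL).\label{kubota}
\end{align}
Here $c(d,s)>0$, and $\nu_s$ is the invariant probability measure on the set $G(d,s)$ of
$s$-dimensional linear subspaces. In particular, $V_j$ is monotone under inclusion and
homogeneous of degree $j$.

A convex body $K$ has $C^2_+$ boundary if $\partial K$ is a $C^2$ hypersurface with
positive Gaussian curvature at each point. The \emph{depth} of $x\in K$ in direction $u$,
and the \emph{cap} of height $t$ in that direction, are
$$
\delta_x(u)=h_K(u)-\langle x,u\rangle,\qquad C(u,t)=\{x\in K:\delta_x(u)\le t\}.
$$
For a polytope $P\subset K$ and $x\in K$ we define the \emph{gap} and the \emph{gain} by
$$
w_P(u)=h_K(u)-h_P(u)=\min_{p\in P}\delta_p(u),\qquad D_P(x)=V_s([P,x])-V_s(P).
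$$
Both are nonnegative. We put $a_+=\max\{a,0\}$.

The relation $f\ll g$, or $g\gg f$, means that $f\le cg$ with a constant $c>0$ depending
only on $K$ and $d$, and $f\approx g$ means $f\ll g\ll f$. Estimates involving $n$ are
claimed for all $n$ beyond a threshold depending only on $K$ and $d$. The positive
constants $c_1,c_2,\ldots$ have the same dependence.

\section{History and results}

Let $x_1,x_2,\ldots$ be independent random points, uniformly distributed in a convex body
$K\subset\R^d$ with $C^2_+$ boundary, and let $K_n=[x_1,\ldots,x_n]$. The mean of
$V_s(K_n)$ is described by a theorem of B\'ar\'any \cite{Bar92} (for $C^3_+$ boundaries)
and Reitzner \cite{Rei04}:
\begin{equation}\label{mean}
\lim_{n\to\infty}n^{\frac2{d+1}}\bigl(V_s(K)-\E V_s(K_n)\bigr)
=c_{d,s}\,\lambda_d(K)^{\frac2{d+1}}
\int_{\partial K}\sigma_{d-1}(x)^{\frac1{d+1}}\sigma_{d-s}(x)\,dx,
\end{equation}
where $c_{d,s}>0$ and the $\sigma_j$ are the normalized elementary symmetric functions of
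the principal curvatures.

The order of the variance was found first for the volume. K\"ufer \cite{Kuf94} proved the
upper bound for a ball. Reitzner proved it for all $C^2_+$ bodies in \cite{Rei03}, where
he brought the Efron--Stein inequality into the subject, and he obtained the lower bound
in \cite{Rei05}. The mean width was treated by B\"or\"oczky, Fodor, Reitzner and
V\'{\i}gh \cite{BFRV09}. The general result, which we reprove here, is due to B\'ar\'any,
Fodor and V\'{\i}gh.

\begin{theorem}[\cite{BFV10}]\label{main}
If the convex body $K\subset\R^d$ has $C^2_+$ boundary, then for each $s=1,\ldots,d$,
$$
\var V_s(K_n)\approx n^{-\frac{d+3}{d+1}}\qquad\text{as }n\to\infty.
$$
\end{theorem}

They also deduced a strong law of large numbers. We include the usual deduction in
Section~6, which is the only place where (\ref{mean}) is used.

\begin{theorem}[\cite{BFV10}]\label{strong}
Under the same assumptions, $n^{\frac2{d+1}}(V_s(K)-V_s(K_n))$ converges almost surely to
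the right-hand side of (\ref{mean}).
\end{theorem}

In \cite{BFV10}, Theorem~\ref{main} is proved in detail for the ball, and the changes for
other bodies are outlined. The lower bound follows the scheme of \cite{Rei05}: in many
disjoint caps one prescribes a configuration of $d+1$ points, estimates the variance
produced by moving one of them, and shows that these contributions are conditionally
independent. The scheme has since been used for several other models, see for instance
\cite{BT17,FG25,PP26}. Schulte and Trapp \cite{ST24} gave a different, general lower bound
for Poisson functionals; its application to surface areas of random polytopes again uses a
special local configuration. The upper bound in \cite{BFV10} expands the Efron--Stein term
over pairs of facets of two projections of $K_n$, and estimates the result with the
economic cap covering theorem \cite{BL88,Bar89}.

Later work has produced exact variance asymptotics in several cases, by means of scaling
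limits \cite{CSY13,CY14}, as well as central limit theorems for all $V_s(K_n)$
\cite{LSY19,TTW18}. The last two papers are the closest to our upper bound, as they too
localize the effect of a single point. Th\"ale, Turchi and Wespi \cite{TTW18} do so with
floating bodies and the angle estimate of \cite{BFV10}, at the cost of logarithmic
factors. Lachi\`eze-Rey, Schulte and Yukich \cite{LSY19} avoid logarithms by working with
sums of exponentially stabilizing scores.

Our proof treats all $K$ and all $s$ at once, and its substance is in two deterministic
inequalities. Lemma~\ref{lower} says that if $V_s(P)$ is not too close to $V_s(K)$, then
the gain $D_P$ is large on average in a thin layer along $\partial K$. Deep inside $K$ the
expected gain of $K_n$ is negligible, so the expected gain is far from being a constant
function. Hoeffding's projection turns this into the lower bound. We owe this use of the
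projection to Lachi\`eze-Rey and Peccati \cite{LP17}, who applied it to Voronoi
approximation. Lemma~\ref{upper} bounds $\int_K D_P^2$ by $\int_{S^{d-1}}w_P^{d+2}$. After
that, the upper bound requires only the probability that one fixed cap is empty.

\section{Tools}

By homogeneity we assume from now on that $\lambda_d(K)=1$. We write
$$
t_n=n^{-\frac2{d+1}},\qquad g_n(x)=\E D_{K_n}(x)\quad(x\in K).
$$
Theorem~\ref{main} is then equivalent to $\var V_s(K_{n+1})\approx t_n/n$.

Let $Z$ be a square integrable function of independent random variables
$x_1,\ldots,x_{n+1}$, and let $Z_i$ be any square integrable function of the variables
other than $x_i$. Then
$$
\sum_i\var\E(Z\mid x_i)\le\var Z\le\sum_i\E(Z-Z_i)^2.
$$
The second inequality is that of Efron and Stein \cite{ES81}; for this form see
\cite[Theorem~3.1]{BLM13}. The first goes back to Hoeffding \cite{Hoe48}. It holds because
the variables $\E(Z\mid x_i)-\E Z$ are the projections of $Z-\E Z$ to mutually orthogonal
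subspaces of $L^2$, namely the spaces of centred functions of $x_i$. We take
$Z=V_s(K_{n+1})$, and for $Z_i$ the value of $V_s$ on the convex hull of the points other
than $x_i$. Since $\E(Z\mid x_i)=\E V_s(K_n)+g_n(x_i)$, we get
\begin{equation}\label{sandwich}
(n+1)\var g_n(x_1)\le\var V_s(K_{n+1})\le(n+1)\,\E\int_K D_{K_n}(x)^2\,dx.
\end{equation}

Smoothness enters the proof of Theorem~\ref{main} only through Blaschke's rolling theorem
(see \cite[Section~3.2]{Sch14}): there are $0<r\le R$ such that, for every $u$, the point
$z(u)\in\partial K$ with outer normal $u$ satisfies
\begin{equation}\label{roll}
z(u)-ru+rB^d\subset K\subset z(u)-Ru+RB^d.
\end{equation}
We choose the origin so that $rB^d\subset K$. Then $r\le h_K\le2R$, and all depths and
gaps are at most $2R$.

The next lemma collects familiar properties of caps; part (ii) is a variant of Glaeser's
inequality for square roots \cite{Gla63}. Its proof uses nothing but (\ref{roll}). It
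therefore applies also to $K+B^d$, which satisfies (\ref{roll}) with radii $r+1$ and
$R+1$.

\begin{lemma}\label{caps}
For all $x\in K$ and $u,v\in S^{d-1}$ the following hold.
\begin{itemize}
\item[(i)] $\lambda_d(C(u,t))\ll t^{\frac{d+1}2}$ for $t\ge0$, and
$\lambda_d(C(u,t))\gg t^{\frac{d+1}2}$ for $0\le t\le2R$.
\item[(ii)] $\bigl|\sqrt{\delta_x(u)}-\sqrt{\delta_x(v)}\bigr|\le\sqrt{2R}\,\|u-v\|$.
\item[(iii)] $\delta_x(u)+\delta_x(v)\ge\frac r4\|u-v\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The second inclusion in (\ref{roll}) says that
\begin{equation}\label{outer}
\|x-z(u)\|^2\le2R\,\delta_x(u)\qquad(x\in K).
\end{equation}
So $C(u,t)$ lies in a cylinder of height $t$ and radius $\sqrt{2Rt}$. For $t\le r$ the
first inclusion shows that $C(u,t)$ contains a cone of height $t$ and base radius
$\sqrt{rt}$. For $r\le t\le2R$ use $C(u,t)\supset C(u,r)$.

(ii) We may assume that $\delta_x(v)>\delta_x(u)$. By (\ref{outer}),
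$$
\delta_x(v)=\langle z(v)-x,u\rangle+\langle z(v)-x,v-u\rangle
\le\delta_x(u)+\sqrt{2R\,\delta_x(v)}\,\|u-v\|.
$$
Now divide by $\sqrt{\delta_x(v)}$.

(iii) Choose a unit vector $e$ with $u+v=\|u+v\|e$, and let $p=z(e)-re$. As
$p+rB^d\subset K$, we have $h_K(u)+h_K(v)\ge\langle p,u+v\rangle+2r$. Also
$\langle x,u+v\rangle\le\langle z(e),u+v\rangle=\langle p,u+v\rangle+r\|u+v\|$.
Subtracting,
\[
\delta_x(u)+\delta_x(v)\ge r(2-\|u+v\|)=\frac{r\|u-v\|^2}{2+\|u+v\|}
\ge\frac r4\|u-v\|^2.\qedhere
\]
\end{proof}

Finally, $w_{K_n}(u)>t$ holds exactly when none of $x_1,\ldots,x_n$ lies in $C(u,t)$.
Hence
\begin{equation}\label{empty}
\Prob(w_{K_n}(u)>t)=\bigl(1-\lambda_d(C(u,t))\bigr)^n.
\end{equation}

\section{Proof of the lower bound in Theorem~\ref{main}}

For $0<t<r$ let $A_t=\bigcup_u C(u,t)$ be the boundary layer of thickness $t$. Since
$h_K\ge r$, this layer does not meet the interior of $(1-t/r)K$, and so
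\begin{equation}\label{layer}
\lambda_d(A_t)\le1-(1-t/r)^d\ll t.
\end{equation}

\begin{lemma}\label{lower}
If $P$ is a polytope with $\frac12K\subset P\subset K$, and $0<t<r$, then
$$
V_s(K)-V_s(P)\ll t+t^{-\frac{d+1}2}\int_{A_t}D_P(x)\,dx.
$$
\end{lemma}

\begin{proof}
Fix $L\in G(d,s)$. For each facet $F$ of the $s$-dimensional polytope $P|L$, let
$u_F\in L$ be its outer unit normal, and put
$$
h_F=h_P(u_F),\qquad w_F=w_P(u_F),\qquad m_F=\lambda_s([o,F]).
$$
Then $r/2\le h_F\le2R$, $w_F\le h_F$, and $\sum_Fm_F=\lambda_s(P|L)\ll1$.

The cones with apex $o$ spanned by the facets cover $L$. Every $y\in K|L$ satisfies
$\langle y,u_F\rangle\le h_F+w_F$, so the part of $K|L$ in the cone spanned by $F$ is
contained in $(1+w_F/h_F)[o,F]$. Therefore
\begin{align}
\lambda_s(K|L)-\lambda_s(P|L)&\le\sum_Fm_F\bigl((1+w_F/h_F)^s-1\bigr)\notag\\
&\ll\sum_Fm_Fw_F\ll t+\sum_Fm_F(w_F-t)_+.\label{missed}
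\end{align}

Adding a point $x\in K$ to $P$ enlarges $P|L$ by nonoverlapping pyramids with apex $x|L$,
one over each facet visible from $x|L$. The signed height of $x|L$ above $F$ is
$\langle x,u_F\rangle-h_F=w_F-\delta_x(u_F)$. Comparing each pyramid with $[o,F]$, we find
\begin{align*}
\lambda_s([P,x]|L)-\lambda_s(P|L)&=\sum_F\frac{m_F}{h_F}\bigl(w_F-\delta_x(u_F)\bigr)_+\\
&\ge\frac1{2R}\sum_Fm_F(w_F-t)_+\,\I\bigl(x\in C(u_F,t)\bigr).
\end{align*}
All the caps $C(u_F,t)$ lie in $A_t$, so Lemma~\ref{caps}(i) gives
$$
\int_{A_t}\bigl(\lambda_s([P,x]|L)-\lambda_s(P|L)\bigr)\,dx
\gg t^{\frac{d+1}2}\sum_Fm_F(w_F-t)_+.
$$
Insert this in (\ref{missed}) and integrate over $L$, using (\ref{kubota}).
\end{proof}

To apply the lemma to $K_n$ we need two easy facts. The first is that the event
$T_n=\{\frac12K\subset K_n\}$ satisfies
\begin{equation}\label{half}
1-\Prob(T_n)\ll e^{-c_1n}.
\end{equation}
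Indeed, fix a finite cover of $K$ by balls of radius $r/4$ centred in $K$. Each ball meets
$K$ in a set of positive volume. So, outside an event of exponentially small probability,
each ball contains one of $x_1,\ldots,x_n$. In that case $w_{K_n}\le r/2\le h_K/2$, and
$T_n$ occurs.

The second fact is the well-known estimate (see \cite{Bar89})
\begin{equation}\label{deficit}
V_s(K)-\E V_s(K_n)\gg t_n.
\end{equation}
To prove it, let $L\in G(d,s)$ and $y\in(K|L)\setminus(1-t_n)(K|L)$. Some unit vector
$u\in L$ satisfies $\langle y,u\rangle>(1-t_n)h_K(u)\ge h_K(u)-2Rt_n$. By (\ref{empty})
and Lemma~\ref{caps}(i),
$$
\Prob\bigl(y\notin(K_n|L)\bigr)\ge\Prob(w_{K_n}(u)>2Rt_n)\ge(1-c_2/n)^n\gg1.
$$
Integration over $y$ and $L$ yields
$V_s(K)-\E V_s(K_n)\gg(1-(1-t_n)^s)V_s(K)\gg t_n$, as claimed.

Now use Lemma~\ref{lower} for $P=K_n$ on the event $T_n$, and take expectations. In view
of (\ref{half}) and (\ref{deficit}), for all $0<t<r$,
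$$
c_3t_n\le t+t^{-\frac{d+1}2}\int_{A_t}g_n(x)\,dx.
$$
We choose $t=c_3t_n/2$ and obtain
$$
\int_{A_t}g_n(x)\,dx\ge t^{\frac{d+3}2}\gg\frac{t_n}n.
$$
On the other hand, if $y\in\frac12K$, then $D_{K_n}(y)$ vanishes on $T_n$ and never
exceeds $V_s(K)$, so $g_n(y)\ll e^{-c_1n}$. The Cauchy--Schwarz inequality and
(\ref{layer}) thus give, uniformly in $y\in\frac12K$,
$$
\int_K(g_n(x)-g_n(y))^2\,dx
\ge\frac1{\lambda_d(A_t)}\left(\int_{A_t}(g_n(x)-g_n(y))\,dx\right)^2\gg\frac{t_n}{n^2}.
$$
Since $\frac12K$ has volume $2^{-d}$, the first inequality in (\ref{sandwich}) shows that
$$
\var V_s(K_{n+1})\ge\frac{n+1}2\int_K\int_K(g_n(x)-g_n(y))^2\,dx\,dy
\gg\frac{t_n}n=n^{-\frac{d+3}{d+1}}.
$$

\section{Proof of the upper bound in Theorem~\ref{main}}

Steiner's formula bounds the gain in any intrinsic volume by the gain in volume of the
parallel body. We shall see that the latter takes place within a single cap of $K+B^d$.

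\begin{lemma}\label{upper}
For every nonempty polytope $P\subset K$,
$$
\int_KD_P(x)^2\,dx\ll\int_{S^{d-1}}w_P(v)^{d+2}\,dv,
$$
where $dv$ refers to spherical Lebesgue measure.
\end{lemma}

\begin{proof}
Write $w=w_P$. As $D_P$ vanishes on $P$, we fix $x\in K\setminus P$. Consider the compact
set
$$
U=\{u:\langle x,u\rangle\ge h_P(u)\}=\{u:\delta_x(u)\le w(u)\}.
$$
By separation, it contains a vector for which the inequality is strict. So the maximum
$t=w(u_0)$ of $w$ on $U$ satisfies $0<t\le2R$. We have $\delta_x\le t$ on $U$, and
Lemma~\ref{caps}(iii) gives
\begin{equation}\label{close}
\|u-u_0\|\ll\sqrt t\qquad(u\in U).
\end{equation}

Let $Y=([P,x]+B^d)\setminus(P+B^d)$, which is a subset of $K+B^d$. For each $y\in Y$ there
is a $u$ with
$$
h_P(u)+1<\langle y,u\rangle\le\max\{h_P(u),\langle x,u\rangle\}+1.
$$
This forces $u\in U$, and the depth of $y$ in $K+B^d$ in direction $u$ is
$h_K(u)+1-\langle y,u\rangle<w(u)\le t$. By (\ref{close}) and Lemma~\ref{caps}(ii) for
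$K+B^d$, the depth of $y$ in direction $u_0$ is at most $c_4t$. Thus $Y$ lies in a cap of
$K+B^d$ of height $c_4t$. By (\ref{steiner}), the monotonicity of the $V_j$, and
Lemma~\ref{caps}(i) for $K+B^d$,
\begin{equation}\label{gain}
\kappa_{d-s}D_P(x)\le\sum_{j=0}^d\kappa_{d-j}\bigl(V_j([P,x])-V_j(P)\bigr)
=\lambda_d(Y)\ll t^{\frac{d+1}2}.
\end{equation}

Next we replace the maximum $t$ by an integral. By Lemma~\ref{caps}(ii), both
$\sqrt{\delta_x}$ and $\sqrt w=\min_{p\in P}\sqrt{\delta_p}$ are $\sqrt{2R}$-Lipschitz.
Hence every $v$ with $\|v-u_0\|\le\sqrt{t/(8R)}$ satisfies
$$
w(v)\ge t/4\qquad\text{and}\qquad\delta_x(v)\le9t/4\le9w(v).
$$
Because $t\le2R$, these $v$ form a set of measure $\gg t^{\frac{d-1}2}$. Together with
(\ref{gain}) this gives
$$
D_P(x)^2\ll t^{d+1}\ll\int_{S^{d-1}}w(v)^{\frac{d+3}2}\,\I\bigl(x\in C(v,9w(v))\bigr)\,dv.
$$
It remains to integrate over $x$ and to use
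$\lambda_d(C(v,9w(v)))\ll w(v)^{\frac{d+1}2}$.
\end{proof}

For each fixed $v$ we have $w_{K_n}(v)\le2R$, so (\ref{empty}) and Lemma~\ref{caps}(i)
imply
$$
\E\,w_{K_n}(v)^{d+2}\le(d+2)\int_0^\infty t^{d+1}\exp\bigl(-c_5nt^{\frac{d+1}2}\bigr)\,dt
\ll t_n^{d+2}=\frac{t_n}{n^2}.
$$
By the second inequality in (\ref{sandwich}) and Lemma~\ref{upper},
$$
\var V_s(K_{n+1})\ll n\int_{S^{d-1}}\E\,w_{K_n}(v)^{d+2}\,dv
\ll\frac{t_n}n=n^{-\frac{d+3}{d+1}}.
$$
This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{strong}}

We follow \cite{Rei03,BFV10}. Put $M_n=V_s(K)-V_s(K_n)$, and let $\ell$ be the right-hand
side of (\ref{mean}), so that $\E M_n/t_n\to\ell$. For $\varepsilon>0$,
Theorem~\ref{main} and Chebyshev's inequality give
$$
\Prob(|M_n-\E M_n|\ge\varepsilon t_n)\ll\varepsilon^{-2}n^{-\frac{d-1}{d+1}}
\le\varepsilon^{-2}n^{-\frac13}.
$$
These bounds are summable along $n_k=k^4$. By the Borel--Cantelli lemma,
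$M_{n_k}/t_{n_k}\to\ell$ almost surely. Both $M_n$ and $t_n$ are nonincreasing in $n$, so
$$
\frac{M_{n_{k+1}}}{t_{n_k}}\le\frac{M_n}{t_n}\le\frac{M_{n_k}}{t_{n_{k+1}}}
\qquad(n_k\le n\le n_{k+1}).
$$
As $t_{n_{k+1}}/t_{n_k}\to1$, the whole sequence $M_n/t_n$ converges to $\ell$ almost
surely.

\end{document}
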